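\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid #2\}}
\newcommand{\es}{\varnothing}
\newcommand{\upw}{\mathbin{\uparrow}}
\newcommand{\dnw}{\mathbin{\downarrow}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\ctr}{\mathrel{\triangleright}}
\newcommand{\ctrs}{\mathrel{\triangleright^{*}}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\Low}{Low}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Quo}{Quo}
\DeclareMathOperator{\rL}{L}
\DeclareMathOperator{\rP}{P}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{sclaim}{Claim}
\theoremstyle{definition}
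\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}{Problem}

\title[Semidistributive lattices with prescribed congruences]
{Finite semidistributive lattices with prescribed congruence lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Denote by~$F_k$ the lattice obtained by stacking~$k$ squares on top of the three-element chain. Adaricheva, Freese, and Nation proved in 2022 that a finite distributive lattice is the congruence lattice of a finite \emph{join-semidistributive} lattice iff~$F_0$ is not one of its filters. Nation showed that for \emph{semidistributive} lattices~$F_1$ must be excluded as well, and left the characterization open in that case. We solve this problem: a finite distributive lattice is the congruence lattice of a finite semidistributive lattice iff none of the~$F_k$ is one of its filters. No member of this list can be omitted.

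We also prove that it is NP-complete to decide whether a given poset is the poset of join-irreducible congruences of a finite \emph{bounded} (that is, congruence uniform) lattice.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A lattice is \emph{join-semidistributive} if $x\vee y=x\vee z$ always implies $x\vee y=x\vee(y\wedge z)$, and \emph{semidistributive} if both it and its dual are join-semidistributive. By a classical theorem of Dilworth, every finite distributive lattice~$D$ is isomorphic to the congruence lattice $\Con L$ of some finite lattice~$L$. This fails if~$L$ is required to be semidistributive, and one is led to ask which~$D$ can still be obtained.

The one-sided question is answered in Adaricheva, Freese, and Nation~\cite{AFN}: \emph{$D$ is the congruence lattice of a finite join-semidistributive lattice iff no filter of~$D$ is a three-element chain}. The two-sided question is taken up in Nation~\cite{Nation}. Denote by $(B_n)_{++}$ the Boolean lattice with~$n$ atoms, extended by two new elements at the bottom. Nation proves that $(B_2)_{++}$ is never a filter in the congruence lattice of a finite semidistributive lattice, whereas $(B_n)_{++}$ is such a congruence lattice for each $n\geq3$. A characterization is not reached there. Infinite semidistributive lattices are not subject to these restrictions, see Gr\"atzer and Nation~\cite{GN}.

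We give the characterization in Theorem~\ref{T:Main}. Let~$F_0$ be the three-element chain, and obtain~$F_{k+1}$ from~$F_k$ by identifying its largest element with the least element of a new square; so $F_1=(B_2)_{++}$. Then \emph{a finite distributive lattice is the congruence lattice of a finite semidistributive lattice iff it has no filter isomorphic to any~$F_k$}. All the~$F_k$ are needed, and the condition can be tested in polynomial time on the poset of join-irreducible elements (Corollary~\ref{C:Main}). The main part of the result is the sufficiency of the condition.

In the \emph{geometric descriptions} of Santocanale and Wehrung \cite{SW}, a lattice is handled through its points and the join-covers among them, and a set of points within which join-covers can be refined, called a \emph{pre-seed}, yields a homomorphic image. In~\cite{SW} this serves to build extensions of a lattice without leaving its variety. Here we use pre-seeds to separate the congruences of the lattice that we build. In order to keep the lattice semidistributive, we encode the join-covers by two partial orderings, following Reading, Speyer, and Thomas~\cite{RST}. The decisive step is Lemma~\ref{L:Cycle}. It uses a cycle of points, winding around three atoms, to place a new congruence below any prescribed set of old ones that includes three maximal ones.

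Nation also considers in~\cite{Nation} the smaller class of all finite \emph{bounded} lattices, for which he gives sufficient conditions for representability and shows that no $(B_n)_{++}$ occurs. We prove that \emph{recognizing the posets of join-irreducible congruences of finite bounded lattices is NP-complete} (Corollary~\ref{C:NP}). So, unless $\mathrm{P}=\mathrm{NP}$, no efficiently testable analogue of Theorem~\ref{T:Main} exists for that class.

\section{Basic concepts}\label{S:Basic}

From now on, all posets, lattices, and graphs are finite. For an element~$p$ of a poset~$P$, we set $P\upw p:=\setm{x\in P}{x\geq p}$, and we define $P\dnw p$ dually. We denote by $\Max P$ the set of maximal elements of~$P$ and by $\Low P$ the lattice of lower subsets of~$P$. The ordinal sum $P\oplus Q$ is obtained by placing every element of~$P$ below every element of~$Q$.

\begin{definition}\label{D:Adm}
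Let~$\two$ be the two-element chain and~$A$ the two-element antichain. We set $W_0:=\two$ and $W_{k+1}:=W_k\oplus A$, so that $F_k\cong\Low W_k$. A poset~$P$ is \emph{admissible} if there are no $p\in P$ and $k\geq0$ such that $P\upw p\cong W_k$.
\end{definition}

The filter of $\Low P$ generated by a lower subset~$I$ is isomorphic to $\Low(P\setminus I)$. Since~$W_k$ has a least element, any upper subset of~$P$ isomorphic to~$W_k$ has the form $P\upw p$. Therefore, $P$ is admissible iff $\Low P$ has no filter isomorphic to any~$F_k$.

A \emph{point} of a lattice~$L$ is a join-irreducible element~$p$, and~$p_*$ denotes its unique lower cover. We write $\J(L)$ for the set of points, and $\con(p)$ for the least congruence identifying~$p_*$ and~$p$. The congruences $\con(p)$ are exactly the join-irreducible elements of $\Con L$. We denote by $\Phi(L)$ the set of those, ordered by inclusion. Thus $\Con L\cong\Low\Phi(L)$, and~$L$ is subdirectly irreducible iff $\Phi(L)$ has a least element.

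A lattice is \emph{bounded} if it is a bounded homomorphic image of a free lattice. We shall only need the following characterization: \emph{$L$ is bounded iff it is semidistributive and the map $p\mapsto\con(p)$ is one-to-one on~$\J(L)$}. See Day~\cite{Day} and Freese, Je\v zek, and Nation~\cite[Chapter~II]{FJN}.

As in \cite[Definition~3.5]{SW}, a subset~$\Sigma$ of~$L$ is a \emph{pre-seed} if, whenever $p\in\Sigma$, $E\subseteq L$, and $p\leq\bigvee E$, there is $I\subseteq\Sigma$ such that $p\leq\bigvee I$ and every element of~$I$ lies below some element of~$E$. Denote by~$\Sigma^\vee$ the lattice of all joins of subsets of~$\Sigma$. By \cite[Lemma~4.2]{SW}, \emph{if~$\Sigma$ is a pre-seed, then the map $\pi\colon L\to\Sigma^\vee$ that sends~$a$ to the largest element of~$\Sigma^\vee$ below~$a$ is a lattice homomorphism}. (For finite lattices this belongs to the classical theory of join-dependency, cf. \cite[Chapter~II]{FJN}.) We shall use it in the following form.

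\begin{lemma}\label{L:Separate}
Let $\Sigma\subseteq\J(L)$ be a pre-seed, let $p\in\Sigma$, and let $q\in\J(L)\setminus\Sigma$. Then $\con(p)\not\subseteq\con(q)$.
\end{lemma}

\begin{proof}
The same elements of~$\Sigma$ lie below~$q$ and below~$q_*$, so $\pi(q)=\pi(q_*)$. On the other hand, $\pi(p_*)\leq p_*<p=\pi(p)$. Hence the kernel of~$\pi$ contains $\con(q)$ but not $\con(p)$.
\end{proof}

\begin{lemma}[folklore]\label{L:Folk}
Let~$L$ be a semidistributive lattice. Then every atom of~$L$ is join-prime, every coatom of~$L$ is meet-prime, and every homomorphic image of~$L$ is semidistributive.
\end{lemma}

\begin{proof}
If an atom~$a$ lies below neither~$x$ nor~$y$, then $a\wedge x=a\wedge y=0$, thus $a\wedge(x\vee y)=0$. Now let $f\colon L\to K$ be a surjective homomorphism. The map $\beta\colon K\to L$ that selects least preimages preserves joins. If $x\vee y=x\vee z$ in~$K$, then $\beta(x)\vee\beta(y)=\beta(x)\vee\beta(z)=\beta(x)\vee(\beta(y)\wedge\beta(z))$, and applying~$f$ gives $x\vee y=x\vee(y\wedge z)$. The remaining statements follow by duality.
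\end{proof}

\section{Frames and their lattices}\label{S:Frames}

The structures defined below are the \emph{two-acyclic factorization systems} of Reading, Speyer, and Thomas~\cite{RST}, except that we do not require the two orderings to be recoverable from the relation~$\to$. Dropping that axiom makes examples much easier to write down. The results of the present section are variants of results of~\cite{RST}; we prove them because our hypotheses are weaker.

\begin{definition}\label{D:Frame}
A \emph{frame} is a finite set~$S$ endowed with two partial orderings, whose principal lower subsets are denoted by $\Sub(x)$ and $\Quo(x)$ respectively, such that
\[
\Sub(x)\cap\Quo(x)=\set{x}\,,\quad\text{for each }x\in S\,.
\]
The elements of $\Sub(x)$ are the \emph{subs} of~$x$ and those of $\Quo(x)$ are the \emph{quotients} of~$x$; they are \emph{proper} if distinct from~$x$. For $x,y\in S$, we say that
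\begin{itemize}
\item[---] $x\to y$ holds if $\Quo(x)\cap\Sub(y)\neq\es$;
\item[---] $y$ is a \emph{tight sub} of~$x$ if $\Quo(y)\cap\Sub(x)=\set{y}$;
\item[---] $y$ is a \emph{tight quotient} of~$x$ if $\Sub(y)\cap\Quo(x)=\set{y}$.
\end{itemize}
The \emph{opposite} frame is obtained by exchanging the two orderings; this reverses~$\to$.
\end{definition}

Throughout this section we fix a frame~$S$. Observe that
\begin{equation}\label{Eq:Brick}
\bigl(x\to y\text{ and }y\in\Sub(x)\bigr)\text{ or }
\bigl(y\to x\text{ and }y\in\Quo(x)\bigr)\quad\Longrightarrow\quad x=y\,.
\end{equation}
Indeed, in the first case an element of $\Quo(x)\cap\Sub(y)$ belongs to $\Quo(x)\cap\Sub(x)$, so it equals~$x$; thus $x\in\Sub(y)$, and $x=y$. The second case is symmetric.

For $X\subseteq S$, we set
\[
X^\perp:=\setm{y\in S}{(\forall x\in X)(x\not\to y)}\,,\qquad
{}^\perp X:=\setm{y\in S}{(\forall x\in X)(y\not\to x)}\,.
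\]
We denote by $\rL(S)$ the set of all pairs $a=(X_a,Y_a)$ such that $Y_a=X_a^\perp$ and $X_a={}^\perp Y_a$, ordered by inclusion of the first components. As for any polarity, $\rL(S)$ is a lattice, the second components are ordered by reverse inclusion, and
\[
X_{a\wedge b}=X_a\cap X_b\,,\qquad Y_{a\vee b}=Y_a\cap Y_b\,.
\]
Exchanging the two components identifies the lattice of the opposite frame with the dual of $\rL(S)$. By the transitivity of the two orderings, $X_a$ is closed under quotients and~$Y_a$ is closed under subs. Consequently,
\begin{equation}\label{Eq:Member}
x\in X_a\ \Leftrightarrow\ \Quo(x)\cap Y_a=\es\,,\qquad
x\in Y_a\ \Leftrightarrow\ \Sub(x)\cap X_a=\es\,.
\end{equation}
In particular, $X_a\cap Y_a=\es$.

\begin{lemma}\label{L:Tight}
Let $a\in\rL(S)$ and $x\in S$. If $x\notin X_a$, then~$x$ has a tight quotient in~$Y_a$. If $x\notin Y_a$, then~$x$ has a tight sub in~$X_a$.
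\end{lemma}

\begin{proof}
Suppose that $x\notin X_a$. The set $\Quo(x)\cap Y_a$ is nonempty, so it has an element~$y$ with no proper sub in that set. Since $\Sub(y)\subseteq Y_a$, we get $\Sub(y)\cap\Quo(x)=\set{y}$. The second statement is the first one for the opposite frame.
\end{proof}

\begin{proposition}\label{P:SD}
The lattice $\rL(S)$ is semidistributive.
\end{proposition}

\begin{proof}
By duality, it suffices to prove join-semidistributivity. Let $d=a\vee b=a\vee c$, set $e:=a\vee(b\wedge c)$, and suppose that $e<d$. Choose $x\in Y_e\setminus Y_d$ with no proper sub in $Y_e\setminus Y_d$. Since $x\in Y_a$ and $Y_d=Y_a\cap Y_b$, we have $x\notin Y_b$, so~$x$ has a sub $y\in X_b$. Then $y\in Y_e$, while $y\in X_d$ implies that $y\notin Y_d$. Hence $y=x$, and so $x\in X_b$. Likewise $x\in X_c$. Therefore $x\in X_{b\wedge c}\subseteq X_e$, which contradicts $x\in Y_e$.
\end{proof}

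For $x\in S$, denote by~$\hat x$ the element of $\rL(S)$ with second component $\set{x}^\perp$, and by~$\check x$ the one with first component ${}^\perp\set{x}$. Then
\[
\hat x\leq a\ \Leftrightarrow\ x\in X_a\,,\qquad
a\leq\check x\ \Leftrightarrow\ x\in Y_a\,,\qquad\text{for each }a\in\rL(S)\,.
\]
In particular, $\hat x\nleq\check x$. The next lemma identifies~$S$ with the set of points of $\rL(S)$.

\begin{lemma}\label{L:Points}
The following statements hold.
\begin{enumerate}
\item[(i)] For each covering pair $a\prec b$ in $\rL(S)$, the set $X_b\cap Y_a$ has exactly one element, called the \emph{label} of that pair.
\item[(ii)] The map $x\mapsto\hat x$ is a bijection from~$S$ onto $\J(\rL(S))$. Furthermore, $\hat x_*=\hat x\wedge\check x$, and the label of $\hat x_*\prec\hat x$ is~$x$.
\item[(iii)] Every covering pair with label~$x$ generates the congruence $\theta_x:=\con(\hat x)$.
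\end{enumerate}
\end{lemma}

\begin{proof}
(i). Set $Z:=X_b\cap Y_a$. Any element of $X_b\setminus X_a$ has a quotient in~$Y_a$, so $Z\neq\es$. Let $x,y\in Z$. Then $b=a\vee\hat x$, thus $Y_b=Y_a\cap\set{x}^\perp$, and since $y\in Y_a\setminus Y_b$ we get $x\to y$. So~$\to$ holds between any two elements of~$Z$. An element $z\in\Quo(x)\cap\Sub(y)$ belongs to~$Z$, thus $z\to x$ and $y\to z$. By~\eqref{Eq:Brick}, $x=z=y$.

(ii). Let $a<\hat x$ and suppose that $x\notin Y_a$. Then~$x$ has a sub $w\in X_a\subseteq X_{\hat x}$. Since $w\notin Y_{\hat x}$, we get $x\to w$, so $w=x$ by~\eqref{Eq:Brick}. Thus $\hat x\leq a$, a contradiction. Hence $a\leq\check x$. This shows that $\hat x\wedge\check x$ is the largest element strictly below~$\hat x$. The label of the corresponding pair is~$x$, so our map is one-to-one. It is onto because $a=\bigvee\setm{\hat x}{x\in X_a}$ for each $a\in\rL(S)$.

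(iii). If $a\prec b$ has label~$x$, then $a\vee\hat x=b$ and $b\wedge\check x=a$. It follows that $a\wedge\hat x=\check x\wedge\hat x=\hat x_*$, so the intervals $[\hat x_*,\hat x]$ and $[a,b]$ are transposes.
\end{proof}

Labels are the same for~$S$ and for its opposite. By~(iii), so are the congruences~$\theta_x$.

\section{From pre-seeds to prescribed congruences}\label{S:Preseeds}

We need one tool for separating the congruences~$\theta_x$ of a frame~$S$, and another one for comparing them. Both are modeled on the description of forcing in~\cite{RST}.

\begin{lemma}\label{L:Preseed}
Let $T\subseteq S$ be closed under tight subs and tight quotients. Then $\setm{\hat x}{x\in T}$ is a pre-seed of $\rL(S)$. In particular, $\theta_x\not\subseteq\theta_y$ whenever $x\in T$ and $y\in S\setminus T$.
\end{lemma}

\begin{proof}
Let $x\in T$ and let $E\subseteq\rL(S)$ be such that $\hat x\leq\bigvee E$. We set
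\[
I:=\setm{\hat z}{z\in T\text{ and }z\in X_a\text{ for some }a\in E}
\]
and $c:=\bigvee I$. We must prove that $x\in X_c$. If not, then~$x$ has a tight quotient $y\in Y_c$, and $y\in T$. Since $y\in X_{\bigvee E}$, there is $a\in E$ such that $y\notin Y_a$. Thus~$y$ has a tight sub $z\in X_a$. Then $z\in T$, so $\hat z\in I$ and $z\in X_c$. However, $z\in\Sub(y)\subseteq Y_c$, a contradiction. The last statement follows from Lemma~\ref{L:Separate}.
\end{proof}

\begin{lemma}\label{L:Force}
Let $x,y\in S$. If $X_{\hat y}\cap\Sub(x)=\set{y}$, then $\theta_x\subseteq\theta_y$.
\end{lemma}

\begin{proof}
Set $u:=\hat x_*$ and $v:=\hat y_*$. The set~$X_v$ is contained in $X_{\hat y}\setminus\set{y}$, so it does not meet $\Sub(x)$. By~\eqref{Eq:Member}, $v\leq\check x$. Since $u=\hat x\wedge\check x$, it follows that $\hat x\wedge(u\vee v)=u$.

Next, we prove that $\hat x\leq u\vee\hat y$. Otherwise~$x$ has a quotient $w\in Y_u\cap Y_{\hat y}$. As $w\in X_{\hat x}\cap Y_u$, Lemma~\ref{L:Points} gives $w=x$. So $x\in Y_{\hat y}$, which is impossible because $y\in\Sub(x)$ implies $y\to x$.

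Therefore, $\hat x=\hat x\wedge(u\vee\hat y)$ is congruent to $\hat x\wedge(u\vee v)=u$ modulo~$\theta_y$.
\end{proof}

The following relation can be checked on the frame without computing any closure.

\begin{definition}\label{D:Control}
For distinct $x,y\in S$, let $y\ctr x$ hold if one of the following conditions is satisfied:
\begin{itemize}
\item[(S)] $y$ is a tight sub of~$x$, it is a maximal proper sub of~$x$ (for the first ordering), and $y\not\to z$ for some $z\in\Quo(x)$;
\item[(Q)] $y$ is a tight quotient of~$x$, it is a maximal proper quotient of~$x$ (for the second ordering), and $z\not\to y$ for some $z\in\Sub(x)$.
\end{itemize}
The element~$z$ is called a \emph{witness}. We denote by~$\ctrs$ the reflexive and transitive closure of~$\ctr$.
\end{definition}

\begin{corollary}\label{C:Force}
If $y\ctrs x$, then $\theta_x\subseteq\theta_y$.
\end{corollary}

\begin{proof}
Condition~(Q) is condition~(S) for the opposite frame, so it suffices to treat the case where~(S) holds, with witness~$z$. Let $w\in X_{\hat y}\cap\Sub(x)$. Then $y\to w$, so the subset $\Quo(y)\cap\Sub(w)$ of $\Quo(y)\cap\Sub(x)=\set{y}$ is nonempty. Hence $y\in\Sub(w)$, and by maximality $w\in\set{x,y}$. Since~$x$ has the quotient $z\in Y_{\hat y}$, it does not belong to~$X_{\hat y}$. Thus $w=y$, and Lemma~\ref{L:Force} applies.
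\end{proof}

\begin{definition}\label{D:PFrame}
Let~$P$ be a poset. A \emph{$P$-frame} is a frame~$S$ with a surjective map $\chi\colon S\to P$ such that, for all $x,y\in S$,
\begin{itemize}
\item[(P1)] $y\in\Sub(x)\cup\Quo(x)$ implies that $\chi(x)\leq\chi(y)$;
\item[(P2)] $\chi(x)\leq\chi(y)$ implies that $y\ctrs x$.
\end{itemize}
\end{definition}

\begin{proposition}\label{P:PFrame}
Let~$S$ be a $P$-frame. Then $\Phi(\rL(S))\cong P$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:Points}, $\Phi(\rL(S))=\setm{\theta_x}{x\in S}$, so it suffices to prove that $\theta_x\subseteq\theta_y$ iff $\chi(x)\leq\chi(y)$. If $\chi(x)\leq\chi(y)$, apply~(P2) and Corollary~\ref{C:Force}. Otherwise the set $T:=\chi^{-1}(P\upw\chi(x))$ contains~$x$ but not~$y$. It is closed under subs and quotients by~(P1), so $\theta_x\not\subseteq\theta_y$ by Lemma~\ref{L:Preseed}.
\end{proof}

\section{The forbidden filters}\label{S:Forbidden}

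The cases $k=0$ and $k=1$ of Proposition~\ref{P:Necessary} are due to Adaricheva, Freese, and Nation~\cite{AFN} and to Nation~\cite{Nation}, respectively. The general case is obtained by iterating an analysis of lattices with two atoms, for which we claim no originality.

\begin{lemma}\label{L:TwoAtoms}
Let~$L$ be a subdirectly irreducible semidistributive lattice with more than two elements. Then $\Phi(L)$ has at least two maximal elements. If it has exactly two, then~$L$ has an interval~$K$ such that $\Phi(K)\cong\Phi(L)\setminus\Max\Phi(L)$.
\end{lemma}

\begin{proof}
If~$L$ had only one atom~$a$, then $x\mapsto x\vee a$ and $x\mapsto x\wedge a$ would be lattice homomorphisms whose kernels are nonzero and have zero meet. Hence~$L$ has at least two atoms and, dually, at least two coatoms. By Lemma~\ref{L:Folk}, the sets $L\setminus(L\upw a)$, for an atom~$a$, and $L\dnw c$, for a coatom~$c$, are prime ideals. Distinct prime ideals define distinct coatoms of $\Con L$, and the number of those coatoms is $|\Max\Phi(L)|$. This proves the first statement.

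Now assume that $|\Max\Phi(L)|=2$. Then~$L$ has exactly two atoms $a_0,a_1$, two coatoms $c_0,c_1$, and two prime ideals. We may choose the indices so that
\[
L\setminus(L\upw a_0)=L\dnw c_1\quad\text{and}\quad
L\setminus(L\upw a_1)=L\dnw c_0\,.
\]
An element above neither atom equals~$0$. An element above both atoms is below neither coatom, so it equals~$1$. The elements above~$a_i$ and not above~$a_{1-i}$ form the interval $K_i:=[a_i,c_i]$. Thus $\set{0}$, $K_0$, $K_1$, $\set{1}$ are the classes of a congruence~$\theta$, which is the meet of the two coatoms of $\Con L$, and each element of~$K_0$ is a complement of each element of~$K_1$.

It follows that any congruence of~$K_0$ and any congruence of~$K_1$, together with the classes $\set{0}$ and $\set{1}$, form a congruence of~$L$. So the ideal of $\Con L$ generated by~$\theta$ is isomorphic to $\Con K_0\times\Con K_1$. Its join-irreducible elements are the non-maximal elements of $\Phi(L)$. Since~$L$ is subdirectly irreducible, one of the lattices~$K_i$ is trivial, and the other one is as required.
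\end{proof}

\begin{proposition}\label{P:Necessary}
Let~$L$ be a semidistributive lattice. Then no filter of $\Con L$ is isomorphic to~$F_k$, for any $k\geq0$.
\end{proposition}

\begin{proof}
A filter of $\Con L$ is the congruence lattice of a homomorphic image of~$L$. By Lemma~\ref{L:Folk}, it therefore suffices to prove, by induction on~$k$, that no semidistributive lattice~$L$ satisfies $\Phi(L)\cong W_k$. Such a lattice would be subdirectly irreducible, with more than two elements. For $k=0$ this contradicts the first statement of Lemma~\ref{L:TwoAtoms}. For $k>0$, the second statement gives a semidistributive lattice~$K$ such that $\Phi(K)\cong W_{k-1}$, which contradicts the induction hypothesis.
\end{proof}

\section{Two constructions of frames}\label{S:Constr}

We shall build a $P$-frame for each admissible poset~$P$. The induction requires a slightly stronger notion.

\begin{definition}\label{D:Normal}
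A $P$-frame~$S$ is \emph{normal} if
\begin{itemize}
\item[(P3)] for each $m\in\Max P$, the set $\chi^{-1}\set{m}$ has just one element, which we identify with~$m$;
\item[(P4)] for each $p\in P$, there is $x\in\chi^{-1}\set{p}$ such that each of the sets $\Sub(x)$ and $\Quo(x)$ contains at most one element of $\Max P$.
\end{itemize}
\end{definition}

It follows from (P1) and (P3) that $\Sub(m)=\Quo(m)=\set{m}$ for each $m\in\Max P$. Hence $x\to m$ iff $m\in\Quo(x)$, and $m\to x$ iff $m\in\Sub(x)$.

\begin{notation}\label{Not:Pst}
For distinct $s,t\in\Max P$, we denote by~$P_{s,t}$ the set of all $p\in P$ such that the maximal elements of~$P$ above~$p$ are exactly~$s$ and~$t$. This is an order-convex subset of~$P$.
\end{notation}

\begin{lemma}\label{L:Wrap}
Let~$P$ be a poset in which every non-maximal element lies below exactly two maximal elements. Suppose that for each two-element subset $\set{s,t}$ of $\Max P$ there is a normal $P_{s,t}$-frame~$S_{s,t}$. Then there is a normal $P$-frame whose underlying set is the disjoint union of $\Max P$ and the sets~$S_{s,t}$.
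\end{lemma}

\begin{proof}
The sets~$P_{s,t}$ partition $P\setminus\Max P$, and elements from two different ones are incomparable. List the two elements of each subset $\set{s,t}$ in some fixed order $(s,t)$. Let~$S$ be the disjoint union of the statement, with the obvious map $\chi\colon S\to P$. We set $\Sub(m)=\Quo(m):=\set{m}$ for $m\in\Max P$. For $x\in S_{s,t}$, we add~$s$ to $\Sub(x)$ and~$t$ to $\Quo(x)$. Since $s\neq t$, this defines a frame, and it clearly satisfies (P1), (P3), and (P4).

For $x,y\in S_{s,t}$ the set $\Quo(x)\cap\Sub(y)$ has not changed, and no new element lies between~$x$ and~$y$ in either ordering. So every relation $y\ctr x$ of~$S_{s,t}$ remains valid in~$S$. To establish (P2), it remains to show that $s\ctrs x$ and $t\ctrs x$ for each $x\in S_{s,t}$. Let~$r$ be a maximal element of~$P_{s,t}$ above $\chi(x)$, viewed as an element of~$S_{s,t}$. Then $r\ctrs x$. In~$S$ we have $\Sub(r)=\set{r,s}$ and $\Quo(r)=\set{r,t}$. Hence $s\ctr r$ by~(S) with witness~$t$, and $t\ctr r$ by~(Q) with witness~$s$.
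\end{proof}

As soon as three maximal elements are available, a new minimal element can be inserted without any further restriction.

\begin{lemma}\label{L:Cycle}
Let~$q$ be a minimal element of a poset~$P$, lying below at least three maximal elements, and denote by~$d$ the number of upper covers of~$q$. Then every normal $(P\setminus\set{q})$-frame~$S$ extends to a normal $P$-frame with at most $|S|+12d+6$ elements.
\end{lemma}

\begin{proof}
The posets~$P$ and $P\setminus\set{q}$ have the same maximal elements. Fix a set $M=\set{m_0,m_1,m_2}$ of three maximal elements above~$q$; the subscripts of the~$m_i$ are read modulo~$3$. For an integer~$i$, we set
\[
\Lambda_i:=\begin{cases}\Sub\,,&\text{if }i\text{ is even}\,,\\
\Quo\,,&\text{if }i\text{ is odd}\,.\end{cases}
\]

Let $p_0,\dots,p_{r-1}$ be the upper covers of~$q$ that do not belong to~$M$. For each $j<r$, choose $l_j\in\chi^{-1}\set{p_j}$ as in~(P4). The sets $\Sub(l_j)\cap M$ and $\Quo(l_j)\cap M$ have at most one element each, and they are disjoint because $l_j\notin M$. So there are distinct $s,t\in M$ such that $\Sub(l_j)\cap M\subseteq\set{s}$ and $\Quo(l_j)\cap M\subseteq\set{t}$. One of the pairs $(s,t)$ and $(t,s)$ has the form $(m_{i+1},m_{i+2})$. This only restricts~$i$ modulo~$3$, so we may take~$i$ even in the first case and odd in the second one. We thus find $i_j\in\set{12j,\dots,12j+5}$ such that
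\begin{equation}\label{Eq:Position}
\Lambda_{i}(l_j)\cap M\subseteq\set{m_{i+1}}\quad\text{and}\quad
\Lambda_{i+1}(l_j)\cap M\subseteq\set{m_{i+2}}\,,\quad\text{for }i=i_j\,.
\end{equation}

Set $N:=12r+6$. Since~$N$ is a multiple of~$6$, both~$m_i$ and~$\Lambda_i$ make sense for $i\in\mathbb{Z}/N\mathbb{Z}$. We set $E_i:=\Lambda_i(l_j)$ if $i=i_j$ for some $j<r$, and $E_i:=\es$ otherwise. We adjoin to~$S$ new elements~$k_i$, for $i\in\mathbb{Z}/N\mathbb{Z}$, with $\chi(k_i):=q$. The old elements keep their subs and quotients, while
\begin{align*}
\Lambda_i(k_i)&:=\set{k_i,k_{i+1},m_{i+1}}\cup E_i\,,\\
\Lambda_{i+1}(k_i)&:=\set{k_i,m_i}\,.
\end{align*}
By~\eqref{Eq:Position} and the spacing of the~$i_j$, we have
\begin{equation}\label{Eq:Spacing}
\Lambda_i(k_i)\cap M=\set{m_{i+1}}\quad\text{and}\quad
E_i\cap E_{i+1}=\es\,,\quad\text{for each }i\,.
\end{equation}

The set $\Lambda_i(k_{i+1})=\set{k_{i+1},m_{i+1}}$ is contained in $\Lambda_i(k_i)$ and does not contain~$k_i$, and~$E_i$ is a set of old elements closed under~$\Lambda_i$. So both relations are partial orderings. By~\eqref{Eq:Spacing}, $\Sub(k_i)\cap\Quo(k_i)=\set{k_i}$. Hence we have defined a frame. It satisfies~(P1), because $\chi(x)\geq p_j>q$ for each $x\in E_{i_j}$. It also satisfies~(P3), and it satisfies~(P4) because $E_{N-1}=\es$. Since old elements have only old subs and quotients, every relation $y\ctr x$ of~$S$ remains valid.

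\begin{sclaim}
The relations $k_{i+1}\ctr k_i$ and $m_i\ctr k_i$ hold for each~$i$, and $l_j\ctr k_{i_j}$ holds for each $j<r$.
\end{sclaim}

\begin{proof}[Proof of Claim]
We treat the case where~$i$ (respectively,~$i_j$) is even; in the odd case, the same argument applies in the opposite frame. Thus
\begin{align*}
\Sub(k_i)&=\set{k_i,k_{i+1},m_{i+1}}\cup E_i\,,&
\Quo(k_i)&=\set{k_i,m_i}\,,\\
\Sub(k_{i+1})&=\set{k_{i+1},m_{i+1}}\,,&
\Quo(k_{i+1})&=\set{k_{i+1},k_{i+2},m_{i+2}}\cup E_{i+1}\,.
\end{align*}
By~\eqref{Eq:Spacing}, the sets $\Quo(k_{i+1})$ and $\Sub(k_i)$ have no common element in~$M$ and none in $S\setminus M$. So~$k_{i+1}$ is a tight sub of~$k_i$. It is a maximal proper sub, since no old element has a new sub. By~\eqref{Eq:Spacing} again, $m_i\notin\Quo(k_{i+1})$, that is, $k_{i+1}\not\to m_i$. Hence $k_{i+1}\ctr k_i$ by~(S), with witness~$m_i$.

The element~$m_i$ is the only proper quotient of~$k_i$, and it is tight. Since $m_{i+1}\not\to m_i$, we get $m_i\ctr k_i$ by~(Q), with witness~$m_{i+1}$.

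Finally, let $i=i_j$. The old subs of~$k_i$ form the set $\Sub(l_j)\cup\set{m_{i+1}}$, and by~\eqref{Eq:Position} neither~$m_{i+1}$ nor~$m_i$ is a quotient of~$l_j$. It follows that~$l_j$ is a tight sub of~$k_i$ and that $l_j\not\to m_i$. As $l_j\notin M$, it is a sub of neither~$k_{i+1}$ nor~$m_{i+1}$, so it is a maximal proper sub of~$k_i$. Hence $l_j\ctr k_i$ by~(S), with witness~$m_i$.
\end{proof}

It remains to verify~(P2). Suppose that $\chi(x)\leq\chi(y)$. If~$x$ is old, then so is~$y$, because~$q$ is minimal, and $y\ctrs x$ already holds in~$S$. If both~$x$ and~$y$ are new, then $y\ctrs x$ by going around the cycle $k_0,k_{N-1},\dots,k_1,k_0$. If~$x$ is new and~$y$ is old, then $\chi(y)$ lies above an upper cover of~$q$. So either $y\in M$, or $y\ctrs l_j$ for some $j<r$. In both cases the Claim gives $y\ctrs k_i$ for some~$i$, and thus $y\ctrs x$.
\end{proof}

\section{The representation theorem}\label{S:Main}

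\begin{lemma}\label{L:Adm}
The following statements hold, for any admissible poset~$P$.
\begin{enumerate}
\item[(i)] Every non-maximal element of~$P$ lies below at least two maximal elements.
\item[(ii)] The poset~$P_{s,t}$ is admissible, for all distinct $s,t\in\Max P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Suppose that $p<m$ and that~$m$ is the only maximal element above~$p$. Let~$p'$ be a lower cover of~$m$ above~$p$. Every element above~$p'$ lies below~$m$, so $P\upw p'=\set{p',m}\cong W_0$, a contradiction.

(ii). Let $p\in P_{s,t}$. By~(i), every non-maximal element above~$p$ lies below both~$s$ and~$t$, and so it belongs to~$P_{s,t}$. Hence $P\upw p=(P_{s,t}\upw p)\oplus\set{s,t}$. If $P_{s,t}\upw p$ were isomorphic to~$W_k$, then $P\upw p$ would be isomorphic to~$W_{k+1}$.
\end{proof}

\begin{theorem}\label{T:Main}
Let~$D$ be a finite distributive lattice and let~$P$ be the poset of its join-irreducible elements. The following are equivalent:
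\begin{enumerate}
\item[(i)] $D\cong\Con L$ for some finite semidistributive lattice~$L$;
\item[(ii)] no filter of~$D$ is isomorphic to~$F_k$, for any $k\geq0$;
\item[(iii)] $P$ is admissible.
\end{enumerate}
Furthermore, if these conditions hold and~$P$ has~$n$ elements and~$c$ covering pairs, then~$L$ can be chosen with at most $6n+12c$ points.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Proposition~\ref{P:Necessary}, and the equivalence of~(ii) and~(iii) was observed after Definition~\ref{D:Adm}.

We prove by induction on~$n$ that every admissible poset~$P$ has a normal $P$-frame with at most $6n+12c$ elements. For $P=\es$, take the empty frame. Now let $P\neq\es$. If some element of~$P$ lies below three maximal elements, then so does some minimal element~$q$. The upper subset $P\setminus\set{q}$ is admissible, so we conclude by the induction hypothesis and Lemma~\ref{L:Cycle}. Otherwise, by Lemma~\ref{L:Adm}, every non-maximal element lies below exactly two maximal elements, and the posets~$P_{s,t}$ are admissible. They are smaller than~$P$, and their covering pairs are covering pairs of~$P$. We conclude by the induction hypothesis and Lemma~\ref{L:Wrap}.

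Let~$S$ be the resulting frame. The lattice $L:=\rL(S)$ is semidistributive by Proposition~\ref{P:SD}, and it has~$|S|$ points by Lemma~\ref{L:Points}. By Proposition~\ref{P:PFrame}, $\Con L\cong\Low P\cong D$.
\end{proof}

\begin{corollary}\label{C:Main}
Given a poset~$P$, one can decide in polynomial time whether $P\cong\Phi(L)$ for some finite semidistributive lattice~$L$. Moreover, every proper filter of~$F_k$ is the congruence lattice of a finite semidistributive lattice; so no~$F_k$ can be omitted from Theorem~\textup{\ref{T:Main}}.
\end{corollary}

\begin{proof}
Whether $P\upw p$ is isomorphic to some~$W_k$ is tested by repeatedly removing its maximal elements. For the second statement, observe that $W_k\upw p$ has odd cardinality for each~$p$ other than the least element, while each~$W_j$ has even cardinality. So every proper upper subset of~$W_k$ is admissible.
\end{proof}

\section{Bounded lattices and colorings of graphs}\label{S:Bounded}

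In a bounded lattice each join-irreducible congruence comes from a single point, so the cycles of Lemma~\ref{L:Cycle} are no longer available. We shall see that this changes the nature of the problem.

Say that a frame~$S$ is \emph{saturated} if $X_{\hat x}=\Quo(x)$ and $Y_{\check x}=\Sub(x)$ for each $x\in S$. This property passes to the opposite frame. For a point~$p$ of a semidistributive lattice~$L$, denote by $\kappa(p)$ the largest $a\in L$ such that $p\wedge a=p_*$. Reading, Speyer, and Thomas prove in \cite[Theorem~1.2]{RST} that \emph{the rules
\[
\Quo(p):=\setm{p'\in\J(L)}{p'\leq p}\,,\qquad
\Sub(p):=\setm{p'\in\J(L)}{\kappa(p')\geq\kappa(p)}
\]
define a frame~$S$ on $\J(L)$, and $a\mapsto(\setm{p}{p\leq a},\setm{p}{a\leq\kappa(p)})$ is an isomorphism from~$L$ onto $\rL(S)$}. This isomorphism sends~$p$ to~$\hat p$ and $\kappa(p)$ to~$\check p$, so~$S$ is saturated.

We say that~$y$ is \emph{reachable} from~$x$ if one can go from~$x$ to~$y$ by passing finitely many times to a tight sub or a tight quotient. Part~(i) of the following lemma is a form of \cite[Corollary~1.6]{RST}.

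\begin{lemma}\label{L:Saturated}
The following statements hold, for all elements~$x$ and~$y$ in a saturated frame~$S$.
\begin{enumerate}
\item[(i)] $\theta_x\subseteq\theta_y$ iff~$y$ is reachable from~$x$.
\item[(ii)] If~$\theta_x$ is not maximal in $\Phi(\rL(S))$, then~$x$ has both a proper tight sub and a proper tight quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). If~$y$ is a tight sub of~$x$, then $X_{\hat y}\cap\Sub(x)=\set{y}$ by saturation, so $\theta_x\subseteq\theta_y$ by Lemma~\ref{L:Force}. The same holds for tight quotients, by passing to the opposite frame. For the converse, apply Lemma~\ref{L:Preseed} to the set of all elements reachable from~$x$.

(ii). Suppose that~$x$ has no proper tight quotient. By Lemma~\ref{L:Tight}, every $a\in\rL(S)$ satisfies either $\hat x\leq a$ or $a\leq\check x$. Hence~$\hat x$ is join-prime, that is, $\set{\hat x}$ is a pre-seed. By Lemma~\ref{L:Separate}, $\theta_x$ is maximal. The case of subs is symmetric.
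\end{proof}

\begin{corollary}\label{C:Certificate}
A poset~$P$ is isomorphic to $\Phi(L)$ for some bounded lattice~$L$ iff there is a saturated frame on the set~$P$ in which~$y$ is reachable from~$x$ exactly when $x\leq y$.
\end{corollary}

\begin{proof}
If~$L$ is bounded and $\Phi(L)\cong P$, then $p\mapsto\con(p)$ identifies $\J(L)$ with~$P$. By Lemma~\ref{L:Saturated}(i), the saturated frame of~$L$ is as required. Conversely, for a frame~$S$ as in the statement, the map $x\mapsto\theta_x$ is an isomorphism from~$P$ onto $\Phi(\rL(S))$. Being semidistributive, $\rL(S)$ is then bounded.
\end{proof}

\begin{notation}\label{Not:PG}
For a simple graph $G=(V,E)$, we denote by $\rP(G)$ the poset on the disjoint union $\set{o}\cup E\cup V$ in which~$o$ is the least element, and the only other strict relations are $e<v$ for $v\in e\in E$.
\end{notation}

\begin{theorem}\label{T:Graph}
Let~$G$ be a simple graph. If $\rP(G)\cong\Phi(L)$ for some bounded lattice~$L$, then~$G$ is $3$-colorable. The converse holds if~$G$ has at least two isolated vertices.
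\end{theorem}

\begin{proof}
Consider a frame on $\rP(G)$ as in Corollary~\ref{C:Certificate}. No vertex is both a sub and a quotient of~$o$, so we may define
\[
\gamma(v):=\begin{cases}0\,,&\text{if }v\in\Sub(o)\,,\\
2\,,&\text{if }v\in\Quo(o)\,,\\
1\,,&\text{otherwise}\,,\end{cases}
\qquad\text{for each }v\in V\,.
\]
Let $e\in E$. By Lemma~\ref{L:Saturated}(ii), $e$ has a proper tight sub~$s$ and a proper tight quotient~$t$. These are distinct and lie strictly above~$e$, so $e=\set{s,t}$. Since~$e$ covers~$o$ and is reachable from~$o$, it is either a tight sub or a tight quotient of~$o$. In the first case, $s\in\Sub(o)$ by transitivity and $t\notin\Sub(o)$ by tightness, so $\gamma(s)=0\neq\gamma(t)$. In the second case, likewise, $\gamma(t)=2\neq\gamma(s)$. Hence~$\gamma$ is a proper coloring.

Conversely, let $\gamma\colon V\to\set{0,1,2}$ be a proper coloring and let~$a$ and~$b$ be distinct isolated vertices. We may assume that $\gamma(b)=2$ and that all the other isolated vertices have color~$0$. Write each edge as $e=\set{s_e,t_e}$ with $\gamma(s_e)<\gamma(t_e)$. We define a frame~$S$ on $\rP(G)$ by
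\begin{gather*}
\Sub(v)=\Quo(v):=\set{v}\,,\qquad
\Sub(e):=\set{e,s_e}\,,\qquad\Quo(e):=\set{e,t_e}\,,\\
\Sub(o):=\set{o}\cup\gamma^{-1}\set{0}\cup\setm{e\in E}{\gamma(s_e)=0}\,,\\
\Quo(o):=\set{o}\cup\gamma^{-1}\set{2}\cup\setm{e\in E}{\gamma(s_e)=1}\,,
\end{gather*}
for $v\in V$ and $e\in E$. The second relation is transitive because $\gamma(s_e)=1$ implies $\gamma(t_e)=2$. The other frame axioms are clear, and so is~(P1) for the identity map~$\chi$.

To obtain~(P2), it suffices to verify $y\ctr x$ for every covering pair $x\prec y$ of $\rP(G)$. First, $s_e\ctr e$ with witness~$t_e$, and $t_e\ctr e$ with witness~$s_e$. If $\gamma(s_e)=0$, then~$e$ is a maximal proper sub of~$o$, and it is tight because $\gamma(t_e)\neq0$; so $e\ctr o$ by~(S), with witness~$b$. If $\gamma(s_e)=1$, then~$e$ is a maximal proper quotient of~$o$, and it is tight because $\gamma(s_e)\neq2$; so $e\ctr o$ by~(Q), with witness~$a$. Finally, $v\ctr o$ by~(S) with witness~$b$ for each isolated vertex $v\neq b$, and $b\ctr o$ by~(Q) with witness~$a$.

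By Proposition~\ref{P:PFrame}, $\Phi(\rL(S))\cong\rP(G)$. The lattice $\rL(S)$ is semidistributive and has exactly $|\rP(G)|$ points, so it is bounded.
\end{proof}

\begin{corollary}\label{C:NP}
It is NP-complete to decide whether a given finite poset is isomorphic to $\Phi(L)$ for some finite bounded lattice~$L$. This remains true for posets with no four-element chain.
\end{corollary}

\begin{proof}
A frame as in Corollary~\ref{C:Certificate} is a certificate of quadratic size. The frame axioms, saturation, and reachability can all be checked in polynomial time, so the problem is in NP. Deciding $3$-colorability is NP-complete (Garey, Johnson, and Stockmeyer~\cite{GJS}), and adding two isolated vertices to a graph does not affect the answer. Hardness thus follows from Theorem~\ref{T:Graph}.
\end{proof}

\section{Discussion}\label{S:Discussion}

\subsection{Two maximal congruences versus three}
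Let~$P$ be any poset. By Theorem~\ref{T:Main}, the lattice $\Low(P\oplus A)$ is the congruence lattice of a finite semidistributive lattice iff $\Low P$ is. On the other hand, if~$A'$ is an antichain with at least three elements, then $\Low(P\oplus A')$ always is. Nation's results on $(B_2)_{++}$ and on $(B_n)_{++}$ for $n\geq3$ correspond to $P=\two$. The reason for the difference is visible in the proofs. Two maximal congruences confine the rest of the lattice to the two sides of a polygon (Lemma~\ref{L:TwoAtoms}). Three of them give six ordered pairs, which the points~$k_i$ of Lemma~\ref{L:Cycle} run through in turn.

\subsection{Three classes of congruence lattices}
Each~$F_k$ with $k\geq1$ is the congruence lattice of a finite join-semidistributive lattice, by~\cite{AFN}, but of no finite semidistributive lattice. For the complete graph~$K_4$, the eleven-element poset $\rP(K_4)$ is admissible, so it comes from a finite semidistributive lattice. By Theorem~\ref{T:Graph} it comes from no bounded lattice, although each of its non-maximal elements has at least two upper covers.

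\subsection{Open problems}
The bound of Theorem~\ref{T:Main} concerns the number of points, and the number of elements of $\rL(S)$ may be exponentially larger.

\begin{problem}
Is there a polynomial~$f$ such that every admissible poset with~$n$ elements is isomorphic to $\Phi(L)$ for some semidistributive lattice~$L$ with at most $f(n)$ elements?
\end{problem}

The posets $\rP(G)$ used for Corollary~\ref{C:NP} have arbitrarily many maximal elements.

\begin{problem}
Does the recognition problem of Corollary~\ref{C:NP} remain NP-complete for posets with exactly three maximal elements?
\end{problem}

\end{document}
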